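\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reach}{\operatorname{Reach}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\ack}{\textsc{Ackermann}}
\newcommand{\para}[1]{\paragraph{#1.}}

\title{The Reachability Problem for Automatic Petri Nets is Decidable}
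\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Petri net has finitely many transitions. We allow infinitely many, provided that a finite automaton recognises them when their arc weights are written in binary, or in any other fixed integer base. The step relations of such nets are exactly the automatic relations that are preserved by adding tokens. We prove that reachability remains decidable and \ack-complete, also between automatic sets of configurations. Decidability extends to positive existential B\"uchi arithmetic with nested monotone transitive closures, which generalises Reinhardt's theorem on nested zero tests. For ordinary Petri nets, we deduce that every unreachable automatic set is excluded by a semilinear inductive invariant, and that a reachability set is automatic only if it is semilinear. The integer base matters: with Fibonacci numeration, reachability is undecidable. It is also undecidable for ordinary nets whose initial configurations are constrained by exponentiation or by divisibility.

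The proof rests on the observation that pumping the lowest digits of a vector dilates it about a centre close to the origin. We show that this property of automatic sets can take the place of integer programming in the classical decomposition algorithm, and that it is inherited by reachability relations. The argument is self-contained and does not assume decidability for ordinary nets.
\end{abstract}

\section{Introduction}

The reachability problem for Petri nets asks whether one vector of natural numbers can be turned into another by repeatedly adding vectors from a given finite set~$T$, without any coordinate becoming negative. We study what happens when $T$ is infinite but \emph{automatic}, i.e.\ recognised by a finite automaton that reads the digits of all coordinates in parallel. A single step may then round a request up to a power of two, or remove two amounts and deposit their bitwise conjunction.

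Call a relation $R$ on $\N^d$ \emph{monotone} if $(x,y)\in R$ implies $(x+z,y+z)\in R$ for all $z\in\N^d$. Steps of Petri nets are monotone, whereas zero tests and resets are not. Our question is whether monotonicity alone makes reachability decidable for automatic relations.

\para{Brief History of the Problem}
For finite nets, decidability is due to Mayr~\cite{Mayr}, with simplifications by Kosaraju~\cite{Kosaraju} and Lambert~\cite{Lambert}. Leroux~\cite{Leroux11} showed that non-reachability always has a semilinear inductive invariant as a certificate. After Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{CLLLM} proved that the problem is not elementary, the Ackermannian upper bound of Leroux and Schmitz~\cite{LS} was matched by Czerwi\'nski and Orlikowski~\cite{CO} and by Leroux~\cite{Leroux21}. The exact level of the fast-growing hierarchy has recently been reported for every even dimension from six on~\cite{Beyond}.

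Much work has also gone into locating the border of decidability. Reachability stays decidable with nested zero tests~\cite{Reinhardt}, with a stack~\cite{GKM} and with branching~\cite{BLS}, but not with data~\cite{Danieli}. The work closest to ours allows infinitely many transitions. Reinhardt~\cite{Reinhardt} proved decidability for nested monotone transitive closures over linear arithmetic. Guttenberg, Czerwi\'nski and Lasota~\cite{GCL} allowed transitions from any class of monotone relations that can be approximated asymptotically by semilinear sets, and obtained Ackermannian bounds. The set of powers of two has no such approximation, so these results do not reach automatic sets.

Automatic sets are the sets definable in B\"uchi arithmetic~\cite{BHMV}, and they are a standard symbolic representation in the verification of counter systems~\cite{WB}. Nevertheless, we know of no earlier proof that one can decide whether even an ordinary Petri net reaches a given automatic set.

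\para{Main Result and Its Significance}
We prove that reachability for automatic Petri nets is decidable, \ack-complete, and primitive recursive in every fixed dimension (Theorem~\ref{t:main}). The two ends of the run may be related by any automatic constraint. The result and its proof have the following consequences.
\begin{itemize}
\item Mayr's theorem holds for \emph{every} monotone automatic relation. This is so although such relations need not have semilinear inductive invariants (Example~\ref{e:inv}).
\item Reachability relations can themselves be used as transitions, to any depth. Hence positive existential B\"uchi arithmetic with monotone transitive closure is decidable, and nested zero tests may be added to automatic nets (Theorem~\ref{t:logic} and Corollary~\ref{c:tests}).
\item For ordinary nets, semilinear invariants suffice for every automatic safety property. Moreover, a reachability set that can be represented by a finite automaton is semilinear (Corollary~\ref{c:sep}).
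\end{itemize}
We also show that the neighbouring extensions are undecidable (Theorem~\ref{t:undec}). Presburger arithmetic has three classical decidable extensions: B\"uchi arithmetic, Semenov's arithmetic with exponentiation~\cite{Semenov}, and the existential theory with divisibility~\cite{Lipshitz}. Only the first can be combined with Petri net reachability. Even replacing the binary digits of transitions by Fibonacci digits makes the problem undecidable.

\para{Petri Nets and Decomposition}
The classical algorithm describes a run by a sequence of strongly connected nets and a system of linear equations. If some counter value or number of transition occurrences is bounded, the algorithm stores it in the control state, which makes the nets simpler. Otherwise, it takes a solution of the equations and adds a large multiple of a homogeneous solution. All relevant quantities then grow \emph{in proportion}, and this leaves enough room to arrange the transitions into a run.

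It would not be enough to know that the quantities can all be large. The lower bound of~\cite{CLLLM} shows that a triple $(B,C,B\cdot C)$ lets a Petri net perform about $C$ zero tests on counters bounded by~$B$. Any kind of constraint that supplies such triples for unbounded $B$ and $C$ therefore leads to undecidability.

\para{Obtaining Decidability for Automatic Nets}
There are two obstacles.
\begin{enumerate}
\item Transitions that occur a bounded number of times contribute automatic constraints to the equations. The solutions may be sparse, so there are no homogeneous solutions to add.
\item Inside a strongly connected net there are infinitely many transitions, so we cannot keep one variable for each.
\end{enumerate}
For the first, we repeat a loop of the automaton among the \emph{least} significant digits of a solution~$a$. This produces solutions $c+\lambda(a-c)$ with $\lambda$ arbitrarily large, where the norm of the centre~$c$ is bounded in terms of the automaton. So once the relevant quantities exceed a computable threshold in one solution, they grow in proportion along a ray that contains infinitely many solutions. For the second, we repeat a loop among the \emph{most} significant digits. This shows that the cycle effects span a cone whose closure has finitely many facets, and we keep one variable for each facet.

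The scheme of the decomposition is that of Mayr, Kosaraju and Lambert. Termination is measured by dimensions of cycle spaces, following Leroux and Schmitz~\cite{LS}. The idea of handling nesting through a property of classes that is preserved by reachability is taken from~\cite{GCL}. Our contribution is the dilation property and the decomposition based on it.

\para{Organisation of the Paper}
Section~\ref{s:nets} defines the model. Section~\ref{s:dil} isolates the properties of automatic sets that we need. Section~\ref{s:scc} analyses one strongly connected net, and Section~\ref{s:dec} gives the decomposition. We derive the main result and its corollaries in Section~\ref{s:main}, and the undecidability results in Section~\ref{s:undec}.

\section{Automatic Nets}
\label{s:nets}

Vectors are compared coordinatewise, $\|\cdot\|$ is the maximum norm, and $\one$ is the all-ones vector. Cones are convex and contain~$0$.

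\subsection{Automatic Sets}

Fix an integer base $\beta\geq2$. A word $w$ over the alphabet $\{0,\ldots,\beta-1\}^k$, read with the least significant digits first, denotes a vector $\val(w)\in\N^k$. A set $A\subseteq\N^k$ is \emph{automatic} if $\{w:\val(w)\in A\}$ is regular, and it is given by a deterministic automaton for that language. Automatic sets effectively include the semilinear (i.e.\ Presburger definable) sets, and are effectively closed under first-order definitions~\cite{BHMV}.

\subsection{Runs and Reachability Relations}

An \emph{action} on $d$ counters is a pair $a=(a^-,a^+)\in\N^d\times\N^d$. Its \emph{effect} is $\delta(a)=a^+-a^-$. It is \emph{enabled} at $x\in\N^d$ if $x\geq a^-$, and then it leads to $x+\delta(a)$.

A \emph{net} $G$ is a finite directed multigraph whose vertices are called states, with an entry state~$\qin$ and an exit state~$\qout$, and with every edge labelled by a nonempty set of actions. Edges whose labels become empty in our constructions are tacitly deleted. The net is \emph{ordinary} if all labels are finite, \emph{automatic} if they are automatic, and a \emph{$\C$-net} if they belong to a class~$\C$.

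A \emph{path} is a sequence of consecutive edges, together with one action from the label of each. Its effect is the sum of the effects of its actions. A \emph{cycle} is a possibly empty path that ends where it starts. A \emph{configuration} $q(x)$ consists of a state and a vector in~$\N^d$. A path gives a \emph{run} from a configuration if its actions are enabled in turn. We write $\Reach(G)$ for the set of all $(x,y)$ such that there is a run from $\qin(x)$ to $\qout(y)$.

If $G$ has one state and one edge, labelled by a monotone relation~$R$, then $\Reach(G)$ is the reflexive and transitive closure of~$R$.

\subsection{Examples}

\begin{example}
Consider one state and the actions that remove $1$ from the first counter and add a power of two to the second. From $(n,0)$ one can reach $(0,m)$ exactly when $n$ lies between $m$ and the number of ones in the binary expansion of~$m$. Thus an automatic net can count digits.
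\qed
\end{example}

\begin{example}
\label{e:inv}
Consider one counter and three states $p,q,r$. An edge from $p$ to $q$ adds any power of two, and an edge from $q$ to $r$ removes any number that is not a power of two. Then $r(0)$ is not reachable from $p(0)$. A set of configurations that is closed under steps, contains $p(0)$ and omits $r(0)$ must contain $q(n)$ exactly when $n$ is a power of two. So it is not semilinear.
\qed
\end{example}

\subsection{The Reachability Problem}

\begin{description}
\item[Input] An automatic net $G$ with $d$ counters, and an automatic set $\Phi\subseteq\N^d\times\N^d$.
\item[Question] Does $\Reach(G)$ intersect $\Phi$?
\end{description}
The set $\Phi$ need not be monotone. When $G$ is ordinary and $\Phi$ is a singleton, this is the usual Petri net reachability problem.

\section{Dilations}
\label{s:dil}

\subsection{Admissible Classes}

A vector $w\in\N^k$ \emph{dilates into} a set $A\subseteq\N^k$ \emph{with radius}~$K$ if there is a centre $c\in\Q^k$ such that
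\[\|c\|<K\quad\text{and}\quad c+\lambda(w-c)\in A\ \text{ for infinitely many }\lambda\in\N.\]
Radii are positive integers. The \emph{direction} $w-c$ is nonnegative because $A\subseteq\N^k$. It is strictly positive in every coordinate in which $w$ is at least~$K$.

A \emph{limit vector} of $A$ is the limit of a sequence $\varepsilon_ja_j$, where $a_j\in A$ and the positive reals $\varepsilon_j$ tend to~$0$. Let $\rec(A)$ be the smallest closed cone that contains all limit vectors. The direction of any dilation into $A$ is a limit vector of~$A$.

A class $\C$ of finitely presented subsets of the spaces $\N^k$ is \emph{admissible} if:
\begin{description}
\item[(A1)] it effectively contains the semilinear sets, and is effectively closed under definitions that use conjunction, disjunction and existential quantification;
\item[(A2)] emptiness is decidable for sets in $\C$;
\item[(A3)] given $A\in\C$, one can compute a $K$ such that every element of $A$ dilates into $A$ with radius~$K$;
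\item[(A4)] given $A\in\C$, one can compute finitely many rational vectors that generate $\rec(A)$.
\end{description}
By (A1) and (A2), we can find an element of any nonempty set in~$\C$ by enumeration.

For automatic sets, (A4) is close to the result of Finkel and Leroux~\cite{FL} on convex hulls. We include the short proof.

\begin{lemma}
\label{l:auto}
The class of automatic sets is admissible.
\end{lemma}

\begin{proof}
Properties (A1) and (A2) are standard. Let $A$ be given by an automaton with $n$ states. Suppose that $uvw$ is accepted and that the nonempty factor $v$ is read along a loop. Then $\val(uv^jw)\in A$ for every~$j$, and summing a geometric series gives
\begin{equation}
\label{eq:pump}
\val(uv^jw)=c+\beta^{j|v|}\cdot\frac{\beta^{|u|}}{\beta^{|v|}-1}\,r,
\end{equation}
where
\[c=\val(u)-\frac{\beta^{|u|}}{\beta^{|v|}-1}\val(v),\qquad r=\val(vw)-\val(w).\]

For (A3), write $a\in A$ as a word of length at least~$n$, padding with zeros, and choose the loop with $|uv|\leq n$. Both terms of $c$ have coordinates between $0$ and $\beta^{|u|}$, so $\|c\|<\beta^n$. By~\eqref{eq:pump}, $c+\beta^{(j-1)|v|}(a-c)\in A$ for all $j\geq1$. Hence $K=\beta^n$ works.

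For (A4), let $R$ be the set of the vectors $r$ that arise from such factorisations with $|vw|\leq n$. It is finite and computable. By~\eqref{eq:pump}, its elements are limit vectors of~$A$. Conversely, every accepted word of length at least $n$ has a loop within its last $n$ letters, and deleting that loop subtracts $\beta^{|u|}r$ for some $r\in R$. By induction on the length, every element of $A$ is the sum of a vector of norm below $\beta^n$ and a vector of the cone generated by~$R$. That cone is closed, so it contains all limit vectors of~$A$.
\end{proof}

Until the end of Section~\ref{s:dec}, we fix an arbitrary admissible class~$\C$.

\subsection{Finite Cores}

\begin{lemma}
\label{l:core}
Given a nonempty $A\in\C$, one can compute a finite set $A^\circ\subseteq A$ such that $A\subseteq A^\circ+\rec(A)$, and such that every difference of elements of $A$ is an integer combination of differences of elements of~$A^\circ$.
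\end{lemma}

\begin{proof}
Both properties survive enlarging $A^\circ$, so we treat them separately.

By (A4), we can compute integer linear forms $g_1,\ldots,g_m$ such that $\rec(A)$ is defined by $g_1\geq0,\ldots,g_m\geq0$. By (A3), every element of $A$ is within distance $K$ of $\rec(A)$, so each $g_j$ has a computable lower bound on~$A$. We need a finite subset that contains, for each $a\in A$, some $a^\circ$ with $g_j(a^\circ)\leq g_j(a)$ for all~$j$. Pick any $a_0\in A$. It serves all elements except those with $g_j(a)<g_j(a_0)$ for some~$j$. These lie in finitely many slices $A\cap\{g_j=\text{constant}\}$. We recurse on each nonempty slice, omitting the form that is constant on it. The recursion has depth at most~$m$.

For the second property, choose elements of $A$, each outside the affine span of the previous ones, for as long as possible. The group $L$ generated by their differences has finite index in the group of integer vectors in its linear span. So $A$ is covered by a computable finite family of cosets of~$L$. Add one element of $A$ from each coset that meets~$A$. All the tests involved are effective by (A1) and~(A2).
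\end{proof}

\section{Strongly Connected Nets}
\label{s:scc}

In this section, $G$ is a strongly connected $\C$-net with $d$ counters and set of states~$Q$. Let $\Lambda$ be the group and $V$ the real vector space generated by the effects of its cycles. The cycles at $\qin$ already generate~$\Lambda$. Indeed, for any cycle $\gamma$ there are paths $\alpha,\alpha'$ such that $\alpha\gamma\alpha'$ and $\alpha\alpha'$ are cycles at~$\qin$, and their effects differ by $\delta(\gamma)$. Fix a path $\pi$ from $\qin$ to $\qout$, and let $e$ be its effect. Every path from $\qin$ to $\qout$ has its effect in $e+\Lambda$, since it can be closed by the same return path as~$\pi$.

\subsection{Facets and Costs}

\begin{lemma}
\label{l:facets}
One can compute generators of $\Lambda$, a finite set $F$ of integer linear forms, and functions $h_f\colon Q\to\Z$ for $f\in F$, such that:
\begin{enumerate}
\item[(i)] no $f\in F$ vanishes on all of $V$;
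\item[(ii)] $h_f(\qin)=0$, and $h_f(p)+f(\delta(a))-h_f(q)\geq0$ for every action $a$ on an edge from $p$ to~$q$;
\item[(iii)] if $v\in V$ and $f(v)>0$ for all $f\in F$, then $v$ is in the interior, relative to~$V$, of the cone generated by the effects of finitely many cycles at~$\qin$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^\circ$ be the ordinary net in which each label $A$ is replaced by the set $A^\circ$ of Lemma~\ref{l:core}. Every edge lies on a cycle, so for $a,a'\in A^\circ$ the vector $\delta(a)-\delta(a')$ is a difference of two cycle effects of~$G^\circ$. Hence $G$ and $G^\circ$ have the same group $\Lambda$, and the simple cycles of $G^\circ$ generate it.

Let $P$ be the cone generated by the effects of the simple cycles of $G^\circ$ and by the cones $\delta(\rec(A))$ for all labels~$A$. It is finitely generated and computable. Since $A\subseteq A^\circ+\rec(A)$, it contains all cycle effects of~$G$.

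Let $P_0\subseteq P$ be the cone generated by the effects of the cycles at~$\qin$. We check that $P$ is the closure of~$P_0$. For a cycle $\gamma$, the vectors $\delta(\alpha\gamma^j\alpha')/j$ tend to $\delta(\gamma)$. For a limit vector $r=\lim\varepsilon_ja_j$ of a label, take cycles $\gamma_j$ at $\qin$ that differ only in using the action $a_j$ at one position. Then $\varepsilon_j\delta(\gamma_j)$ tends to $\delta(r)$.

In particular, $P$ spans~$V$. Let $F$ contain, for each facet of $P$, one integer form that vanishes on that facet and is positive on the rest of~$P$. This gives~(i). A vector as in~(iii) lies in the relative interior of~$P$, which is also that of the convex set~$P_0$. It is therefore interior to a simplex that spans $V$ and has its vertices in~$P_0$. Each vertex involves finitely many cycles, which gives~(iii).

Finally, let $h_f(q)$ be the least value of $f$ on the effects of paths from $\qin$ to~$q$. As $f$ is nonnegative on~$P$, the minimum exists and is attained by a simple path of~$G^\circ$. So it is computable, and (ii) follows.
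\end{proof}

We call the natural number in (ii) the \emph{$f$-cost} of the action. A run from $\qin(x)$ to $\qout(y)$ has total $f$-cost $f(y-x)-h_f(\qout)$.

\subsection{Raising All Counters}

The next lemma uses Rackoff's induction~\cite{Rackoff}. Versions of it for ordinary nets appear in~\cite{LS,CJLO}.

\begin{lemma}
\label{l:raise}
Given $K\geq1$, one can compute a number $B$ and a finite set $\Sigma$ of cycles at $\qin$ with the following property. If every counter is at least $B$ in some configuration of a run from $\qin(x)$, then some cycle in $\Sigma$ gives a run from $\qin(x)$ that ends with all counters at least~$K$.
\end{lemma}

\begin{proof}
For a set $J$ of counters, a \emph{$J$-run} is a run in which the other counters are ignored. For $k=0,\ldots,d$ we compute a number $B_k$ and a finite set $\Pi_k$ of paths ending in $\qin$ such that the following holds whenever $|J|=k$:
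\begin{quote}
if every counter of $J$ is at least $B_k$ somewhere on a $J$-run from $q(x)$, then some path in $\Pi_k$ gives a $J$-run from $q(x)$ that ends with all counters of $J$ at least~$K$.
\end{quote}
We then take $B=B_d$, and for $\Sigma$ the paths in $\Pi_d$ that start at~$\qin$.

Let $B_0=0$, and let $\Pi_0$ contain one path from each state to~$\qin$. For the inductive step, let $\ell$ be the largest sum of the norms of the actions of a path in~$\Pi_k$, and put
\[H=B_{k+1}=\max(B_k,K+\ell).\]
The \emph{truncation} of a vector is obtained by lowering all its entries above $H$ to~$H$. By (A1) and (A2), we can choose in each label one \emph{representative} action for each truncation that occurs there. Let $\Pi_{k+1}$ consist of the paths made of at most $|Q|H^d$ representatives followed by a path from~$\Pi_k$.

Consider a $J$-run as in the statement, with $|J|=k+1$. Let $q'(x')$ be its first configuration in which some counter $i\in J$ is at least~$H$. Each counter of $J$ is at least $H$ somewhere in the rest of the run, starting from $q'(x')$. So the inductive hypothesis for $J\setminus\{i\}$ gives a path $\rho\in\Pi_k$ from~$q'$. By the choice of~$H$, from any vector that is at least the truncation of $x'$, the path $\rho$ gives a $J$-run that ends with all counters of $J$ at least~$K$.

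Before $q'(x')$, all counters of $J$ are below~$H$. Removing the segments between configurations that agree on the state and on $J$ leaves at most $|Q|H^d$ actions. Replace each by its representative. On $J$, this changes nothing, except that the last action may now deposit a different amount in a counter where it deposited at least~$H$. The new amount is again at least~$H$. So we reach a vector that is at least the truncation of $x'$, and can continue with~$\rho$.
\end{proof}

Reversing all edges, exchanging $a^-$ with $a^+$, and exchanging $\qin$ with $\qout$ gives the symmetric statement. It provides a finite set $\Sigma'$ of cycles at $\qout$, one of which leads from a vector at least $K\one$ to the final vector of the run. We take $B$ large enough for both statements.

\subsection{Runs Along a Ray}

We now adapt the classical construction of runs from~\cite{Kosaraju,Lambert}. The ray that we shall follow may meet the constraints only sparsely, so we need \emph{all} its sufficiently distant points that lie in the right coset.

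\begin{lemma}
\label{l:ray}
Let $x,y\in\N^d$, let $\hat x,\hat y\in\Q^d$ be nonnegative, and let $K\geq1$. Suppose that:
\begin{enumerate}
\item[(i)] $\hat y-\hat x\in V$, and $f(\hat y-\hat x)>0$ for all $f\in F$;
\item[(ii)] $\hat x_i>0$ whenever $x_i\geq K$, and $\hat y_i>0$ whenever $y_i\geq K$;
\item[(iii)] a cycle $\sigma$ at $\qin$ gives a run from $x$ to a vector at least $K\one$, and a cycle $\tau$ at $\qout$ gives a run from a vector at least $K\one$ to~$y$.
\end{enumerate}
Call $t\in\N$ \emph{eligible} if $x+t\hat x$ and $y+t\hat y$ are integral and $(y+t\hat y)-(x+t\hat x)\in e+\Lambda$. Then $(x+t\hat x,\,y+t\hat y)\in\Reach(G)$ for all but finitely many eligible~$t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:facets}, there are cycles $\gamma_1,\ldots,\gamma_s$ at $\qin$ whose effects generate a cone with $\hat y-\hat x$ in its interior relative to~$V$. Adding finitely many cycles, we may assume that the effects also generate~$\Lambda$.

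If $\hat x_i=0$ then $x_i<K$, and so $\delta(\sigma)_i\geq1$. Similarly, if $\hat y_i=0$ then $\delta(\tau)_i\leq-1$. Hence, for a sufficiently large integer $M$ that makes $M\hat x$ and $M\hat y$ integral, the vectors
\[X=M\hat x+\delta(\sigma),\qquad Y=M\hat y-\delta(\tau)\]
are at least~$\one$. Since $\delta(\sigma),\delta(\tau)\in V$, for large $M$ the vector $Y-X$ is also in the interior of the cone. So $Y-X=\sum_lc_l\,\delta(\gamma_l)$ with positive rationals~$c_l$. Multiply $M$ by their common denominator, and replace $\sigma$ and $\tau$ by the corresponding powers. Now the $c_l$ are positive integers. On the counters where $\hat x$ vanishes, $\sigma$ is still enabled from~$x$, because its effect there is positive. The symmetric statement holds for~$\tau$.

It suffices to treat each residue class modulo $M$ separately. Fix an eligible $t_0$, let $x'=x+t_0\hat x$ and $y'=y+t_0\hat y$, and write $y'-x'-e=\sum_lz_l\,\delta(\gamma_l)$ with $z_l\in\Z$. Choose $m_0\in\N$ such that $m_0c_l+z_l\geq0$ for all~$l$, and define the paths
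\[\gamma=\gamma_1^{c_1}\cdots\gamma_s^{c_s},\qquad
\eta=\gamma_1^{m_0c_1+z_1}\cdots\gamma_s^{m_0c_s+z_s}\,\pi.\]
Their effects are $Y-X$ and $m_0(Y-X)+y'-x'$. For $t=t_0+mM$ with $m\geq m_0$, follow the path
\[\sigma^m\,\gamma^{m-m_0}\,\eta\,\tau^m\]
from $x+t\hat x=x'+mM\hat x$. The vectors between its factors are:
\begin{align*}
&x'+(m-j)M\hat x+jX &&\text{after $j$ copies of }\sigma,\\
&x'+(m-j)X+jY &&\text{after $j$ copies of }\gamma,\\
&y'+(m-j)Y+jM\hat y &&\text{after $\eta$ and $j$ copies of }\tau.
\end{align*}
In particular, the path ends at $y'+mM\hat y=y+t\hat y$.

The vectors in the second line are at least $m\one$. Those in the first line are at least $m$ on the counters where $\hat x$ is positive, and at least $x$ on the others. The third line is symmetric. The paths $\sigma,\gamma,\eta,\tau$ do not depend on~$m$, so all factors are enabled once $m$ is large.
\end{proof}

\section{Decomposition}
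\label{s:dec}

A \emph{system} is a conjunction
\[\Phi(z)\ \wedge\ \bigwedge_{j=1}^{m}\,(x_j,y_j)\in\Reach(G_j),\]
where $z$ is a tuple of variables over~$\N$, $\Phi\in\C$, each $G_j$ is a strongly connected $\C$-net, and $x_j,y_j$ are tuples of variables from~$z$. The nets may have different numbers of counters. A \emph{solution} is a value of $z$ that satisfies the conjunction.

A conjunct whose net is not strongly connected can be \emph{split}. Its runs pass through one of finitely many sequences of strongly connected components and connecting edges. For each sequence, introduce fresh variables for the vectors at the ends of the components, and add the step relations of the connecting edges to~$\Phi$. These relations are in $\C$ by~(A1). We obtain finitely many systems whose solutions, with the fresh variables forgotten, are together the original ones.

An \emph{envelope} of a set $A$ consists of a set $W\in\C$ and a radius $K$ such that $A\subseteq W$ and every element of $W$ dilates into $A$ with radius~$K$. Envelopes of finitely many sets give an envelope of their union. An envelope of a set gives one of each of its projections. The aim of this section is the following.

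\begin{proposition}
\label{p:envelope}
Given a system, one can compute an envelope of its set of solutions.
\end{proposition}

\subsection{Construction}

Apply Lemma~\ref{l:facets} to each $G_j$, and index the resulting objects by~$j$. Introduce a variable $s_{j,f}$ over $\N$ for every $j$ and $f\in F_j$. Let $\Phi^+(z,s)$ be the conjunction of $\Phi(z)$ with all the conditions
\begin{equation}
\label{eq:plus}
y_j-x_j\in e_j+\Lambda_j,\qquad s_{j,f}=f(y_j-x_j)-h_{j,f}(\qout).
\end{equation}
Then $\Phi^+\in\C$. Compute a radius $K$ for $\Phi^+$ by~(A3). For this $K$, compute $B_j$, $\Sigma_j$ and $\Sigma'_j$ by Lemma~\ref{l:raise} and its symmetric version.

A \emph{witness} is an element of $\Phi^+$ such that, for every $j$:
\begin{itemize}
\item $s_{j,f}\geq K$ for all $f\in F_j$;
\item some cycle in $\Sigma_j$ gives a run from $x_j$ to a vector at least $K\one$;
\item some cycle in $\Sigma'_j$ gives a run from a vector at least $K\one$ to~$y_j$.
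\end{itemize}
These conditions are semilinear, so the set of witnesses is effectively in~$\C$. Note that $K$ is a radius for $\Phi^+$ and is computed before the three conditions are imposed.

The \emph{refinements} of the system are the finitely many systems obtained by choosing one~$j$, making one of the following replacements, and splitting the result.
\begin{description}
\item[Storing a cost.] Choose $f\in F_j$ and $c_{\mathrm{out}}<K$. The new net has states $(q,c)$, where $q$ is a state of $G_j$ and $0\leq c<K$. Each edge from $p$ to $q$ gives an edge from $(p,c)$ to $(q,c')$, labelled by those of its actions that have $f$-cost $c'-c$. The entry is $(\qin,0)$ and the exit is $(\qout,c_{\mathrm{out}})$.

\item[Storing a counter.] Choose a counter $i$ of $G_j$ and $c_{\mathrm{in}},c_{\mathrm{out}}<B_j$. The new net has states $(q,c)$ with $0\leq c<B_j$. Each edge from $p$ to $q$ gives an edge from $(p,c)$ to $(q,c')$, labelled by those of its actions $a$ that satisfy $a^-_i\leq c$ and $c+\delta(a)_i=c'$, with counter $i$ deleted. The entry is $(\qin,c_{\mathrm{in}})$ and the exit is $(\qout,c_{\mathrm{out}})$. Add to $\Phi$ that the $i$th variables of $x_j$ and $y_j$ equal $c_{\mathrm{in}}$ and $c_{\mathrm{out}}$, and remove them from these two tuples.
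\end{description}
In both cases, the new labels are in $\C$ by~(A1).

\subsection{Correctness}

\begin{proof}[Proof of Proposition~\ref{p:envelope}]
We establish three claims.

\begin{claim}
\label{cl:sound}
If $(z,s)$ is a witness, then $z$ dilates with radius $K$ into the set of solutions.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sound}]
The witness dilates into $\Phi^+$ with radius~$K$. Let $(\hat z,\hat s)$ be the direction. Then $(z,s)+t(\hat z,\hat s)\in\Phi^+$ for infinitely many $t\in\N$, and the direction is positive wherever the witness is at least~$K$.

Fix $j$, and let $\hat x_j,\hat y_j$ be the parts of $\hat z$ that correspond to $x_j,y_j$. Comparing~\eqref{eq:plus} for the witness and for one such $t>0$ gives
\[\hat y_j-\hat x_j\in V_j,\qquad f(\hat y_j-\hat x_j)=\hat s_{j,f}>0\quad\text{for all }f\in F_j.\]
So the hypotheses of Lemma~\ref{l:ray} hold for~$G_j$. By~\eqref{eq:plus}, each of our infinitely many $t$ is eligible. After discarding finitely many values for each~$j$, all the remaining $t$ make $z+t\hat z$ a solution.
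\end{proof}

\begin{claim}
\label{cl:complete}
Every solution of a refinement restricts to a solution of the system. Every solution of the system extends to a witness or to a solution of a refinement.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:complete}]
A run of a new net yields a run of $G_j$, by forgetting the stored cost or by restoring the stored counter. This proves the first statement.

Given a solution $z$, fix a run $\rho_j$ of $G_j$ from $x_j$ to $y_j$ for each~$j$. Let $s_{j,f}$ be its total $f$-cost. Then $(z,s)\in\Phi^+$. If some $s_{j,f}<K$, then all prefixes of $\rho_j$ have $f$-cost below~$K$, because costs are nonnegative. In that case $\rho_j$ lifts to the net that stores this cost. If some counter stays below $B_j$ throughout some $\rho_j$, then $\rho_j$ lifts to the net that stores this counter. If neither happens, then $(z,s)$ is a witness by Lemma~\ref{l:raise} and its symmetric version.
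\end{proof}

Define the \emph{rank} of a strongly connected net as its number of counters plus $\dim V$.

\begin{claim}
\label{cl:rank}
A refinement replaces one net by finitely many nets of smaller rank.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:rank}]
After storing an $f$-cost, every cycle has $f$-cost zero. So its effect lies in $V_j\cap\ker f$, which is a proper subspace of $V_j$ by Lemma~\ref{l:facets}(i). After storing a counter, there is one counter fewer, and all cycle effects lie in a projection of~$V_j$.
\end{proof}

Build the tree whose root is the given system and in which the children of a system are its refinements. By Claim~\ref{cl:rank}, the multiset of ranks decreases along each branch. So the tree is finite by K\"onig's lemma. Let $W$ be the union of the sets of witnesses of all its nodes, projected to the variables of the root, and take the largest of their radii.

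By Claim~\ref{cl:complete}, every solution of the root extends to a witness of some node, and so belongs to~$W$. By Claims~\ref{cl:sound} and~\ref{cl:complete}, every element of $W$ dilates into the set of solutions of the root.
\end{proof}

\section{Main Result}
\label{s:main}

We use the fast-growing functions $\mathsf F_0(n)=n+1$ and $\mathsf F_{k+1}(n)=\mathsf F_k^{n+1}(n)$, where the superscript denotes iteration. The class \ack{} consists of the problems that are solvable in time $\mathsf F_{p(n)}(p(n))$ for some primitive recursive function~$p$~\cite{Schmitz}.

\begin{theorem}
\label{t:main}
The reachability problem for automatic nets is decidable and \ack-complete. For each fixed number of counters, it is primitive recursive.
\end{theorem}

\begin{proof}
Split the instance into systems. By Lemma~\ref{l:auto} and Proposition~\ref{p:envelope}, their solution sets have computable automatic envelopes. A set is empty if and only if its envelope is, which proves decidability. Hardness holds already for ordinary nets~\cite{CO,Leroux21}.

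It remains to bound the running time. For automatic sets, each operation required by (A1)--(A4) is primitive recursive. So is finding an element, because a nonempty automaton accepts a word shorter than its number of states. In Lemmas~\ref{l:core}, \ref{l:facets} and~\ref{l:raise}, every loop and every recursion has a bound that is computed before it starts. Hence there is an increasing primitive recursive function $g$, with $g(n)>n$ and independent of the number of counters, that bounds the time needed to compute the witnesses and all refinements of a system of size~$n$.

Put $N_0(n)=n$ and $N_{r+1}(n)=(N_r\circ g)^{n+1}(n)$. Consider $\ell$ consecutive refinements that start from a system of size at most $n$ and replace only nets of rank below~$r$. We claim that $g^\ell(n)\leq N_r(n)$. This is clear for $r=0$. If only nets of rank below $r+1$ are replaced, then no net of rank $r$ is created, so at most $n$ steps replace one. Those steps cut the sequence into at most $n+1$ blocks, and the inductive hypothesis applies to each block in turn.

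With $d$ counters, all ranks are at most~$2d$. Thus $N_{2d+1}(n)$ bounds the depth of the tree and the sizes of its nodes, and the running time is a fixed primitive recursive function of that number. If $g(n)\leq\mathsf F_c(n)$ for all $n\geq2$, then $N_r(n)\leq\mathsf F_{c+2r}(n)$ by induction. Both upper bounds follow.
\end{proof}

Next we show that the construction can be iterated. For a class~$\C$, let $\C'$ consist of the sets definable by conjunction, disjunction and existential quantification from the sets in $\C$ and the relations $\Reach(G)$ of $\C$-nets.

\begin{lemma}
\label{l:closure}
If $\C$ is admissible, then so is $\C'$.
\end{lemma}

\begin{proof}
Property (A1) holds by definition. Let $A\in\C'$. Bringing its definition into prenex disjunctive form and splitting the nets, we express $A$ as a finite union of projections of solution sets of systems. Proposition~\ref{p:envelope} then gives an envelope $W\in\C$ of~$A$, with some radius~$K$.

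The set $A$ is empty exactly when $W$ is, which gives~(A2). As $A\subseteq W$, the radius $K$ gives~(A3). Every element of $W$ is within distance $K$ of the closed cone $\rec(A)$, so all limit vectors of $W$ lie in that cone. Hence $\rec(A)=\rec(W)$, which gives~(A4).
\end{proof}

\emph{Positive existential B\"uchi arithmetic with monotone transitive closure} has all automatic relations as atoms. Its formulas are built by conjunction, disjunction, existential quantification, and the operator that maps a relation $R\subseteq\N^d\times\N^d$ to the reflexive and transitive closure of
\[\{(x+z,y+z):(x,y)\in R,\ z\in\N^d\}.\]
The operator applies to formulas with no free variables besides the $2d$ that describe~$R$.

\begin{theorem}
\label{t:logic}
Satisfiability is decidable for positive existential B\"uchi arithmetic with monotone transitive closure.
\end{theorem}

\begin{proof}
The operator gives the reachability relation of the one-state net labelled by~$R$. Let $\C_0$ be the class of automatic sets and let $\C_{k+1}=\C_k'$. A formula that nests the operator $k$ times defines a set in~$\C_k$. By Lemmas~\ref{l:auto} and~\ref{l:closure}, these classes are admissible, with algorithms that are uniform in~$k$.
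\end{proof}

A \emph{nested zero test of level $k$} is an edge that can be taken only when the first $k$ counters are all zero, and that changes no counter.

\begin{corollary}
\label{c:tests}
Reachability is decidable for automatic nets with nested zero tests.
\end{corollary}

\begin{proof}
We use Reinhardt's encoding~\cite{Reinhardt}. By induction on~$k$, reachability between two given states using only tests of level at most $k$ is a relation in~$\C_{k+1}$. This is clear for $k=0$. For $k>0$, cut a run at its tests of level~$k$. The first and last segments are covered by the inductive hypothesis. Each other segment starts and ends with the first $k$ counters at zero, and does not test the remaining counters. So on the latter it induces a monotone relation in~$\C_k$. These relations label the edges of a $\C_k$-net whose states are the tests of level~$k$.
\end{proof}

We turn to ordinary Petri nets, which we take to have a single state. An \emph{inductive invariant} is a set of vectors that is closed under steps. We use the following theorem of Leroux~\cite{Leroux11}: if no run leads from a semilinear set $X$ to a semilinear set~$Y$, then some semilinear inductive invariant contains $X$ and is disjoint from~$Y$.

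\begin{corollary}
\label{c:sep}
Let $R$ be the set of vectors that are reachable from $x_0$ in an ordinary Petri net.
\begin{enumerate}
\item[(i)] If $R$ is disjoint from an automatic set $A$, then some semilinear inductive invariant contains $x_0$ and is disjoint from~$A$.
\item[(ii)] If $R$ is automatic, then it is semilinear.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), build the tree of refinements for the system
\[x=x_0\ \wedge\ y\in A\ \wedge\ (x,y)\in\Reach(G).\]
It has no solution, so no node has a witness. All nets in the tree are ordinary. Hence every constraint is the conjunction of $y\in A$ with a semilinear condition.

Now delete the conjunct $y\in A$ from all constraints and from all definitions of witnesses, keeping the tree and all its numbers unchanged. The enlarged sets of witnesses are semilinear. The union $S$ of their projections to $y$ is disjoint from~$A$, since there were no witnesses before. The proof of Claim~\ref{cl:complete} does not use the way in which $K$ was chosen, so it still applies and gives $R\subseteq S$. It remains to apply Leroux's theorem to $\{x_0\}$ and the complement of~$S$.

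For (ii), apply (i) to the complement of $R$. The invariant then equals~$R$.
\end{proof}

\section{Undecidable Extensions}
\label{s:undec}

We use the simulation of zero tests from~\cite[Section~3]{CLLLM}, in a form that tolerates an inequality.

\begin{lemma}
\label{l:triple}
Given a two-counter Minsky machine $\mathcal M$, one can compute an ordinary net $G_{\mathcal M}$ with distinguished counters $\vr b,\vr c,\vr d$ and the following properties. Say that it \emph{accepts} $(B,C,D)$ if it has a run from its entry state, with these values in $\vr b,\vr c,\vr d$ and zero elsewhere, to its exit state with $\vr d=0$.
\begin{enumerate}
\item[(i)] If it accepts some $(B,C,D)$ with $D\geq BC$, then $\mathcal M$ halts.
\item[(ii)] If $\mathcal M$ halts, then it accepts $(B,C,BC)$ whenever $B$ and $C$ are sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal M$ starts and halts with its counters at zero. Give each of its counters $\vr x$ a complement $\hat{\vr x}$. An initial loop decrements $\vr b$ and increments both complements. Every increment or decrement of $\vr x$ is accompanied by the opposite change of $\hat{\vr x}$. So $\vr x+\hat{\vr x}\leq B$ throughout.

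A \emph{transfer} between $\vr x$ and $\hat{\vr x}$ decrements $\vr c$ once and then moves any number of tokens in one direction, decrementing $\vr d$ for each token. A zero test of $\vr x$ is simulated by a transfer from $\hat{\vr x}$ to $\vr x$ followed by a transfer back. After $\mathcal M$ halts, any number of further transfers are allowed.

A run has at most $C$ transfers, and each lowers $\vr d$ by at most~$B$. If $D\geq BC$ and $\vr d$ reaches zero, then every transfer moves exactly $B$ tokens. So every tested counter was zero and is restored, which proves~(i). For~(ii), follow the halting computation with full transfers, and use up $\vr c$ by further full transfers in alternating directions.
\end{proof}

Let $\mathrm f_0=0,\mathrm f_1=1,\ldots$ be the Fibonacci numbers, and let $\varphi$ be the golden ratio. A set is \emph{Fibonacci-automatic} if the Zeckendorf representations of its elements form a regular language. These sets are effectively closed under first-order definitions with addition, and they include the graph of $n\mapsto\lfloor\varphi n\rfloor$~\cite{Shallit}. They also include $\{(\mathrm f_i,\mathrm f_{i+1}):i\text{ even}\}$, since a positive Fibonacci number is represented by a single nonzero digit.

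\begin{theorem}
\label{t:undec}
Reachability is undecidable:
\begin{enumerate}
\item[(i)] for ordinary nets, if the constraint $\Phi$ is an existential formula of linear arithmetic with the function $n\mapsto2^n$, or with the divisibility relation;
\item[(ii)] for nets with Fibonacci-automatic labels, from the zero vector to the zero vector.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), use $G_{\mathcal M}$ and let $\Phi$ restrict the initial triple. With exponentiation, require $B=2^i$, $C=2^j$ and $D=2^{i+j}$ for some $i,j$. With divisibility, require $D\geq1$, $B\mid D$, $C\mid D$ and $B\mid C+1$. The last condition makes $B$ and $C$ coprime, so $D\geq BC$. In both cases $D=BC$ is possible with $B$ and $C$ arbitrarily large, and Lemma~\ref{l:triple} applies.

For (ii), the net has three additional counters. It starts with a loop whose actions add $(1,\mathrm f_i,\mathrm f_{i+1})$ to them, for any even~$i$. An edge then leads to the entry of~$G_{\mathcal M}$. Its actions remove $(B,D,E)$ from the additional counters and add $(B,C,D)$ to $\vr b,\vr c,\vr d$, subject to
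\[B=2\mathrm f_{m+1}-\mathrm f_m-1\ \text{ and }\ C=\mathrm f_m\ \text{ for some even }m\geq2,\qquad E\leq\lfloor\varphi D\rfloor+1.\]
At the exit, all counters of $G_{\mathcal M}$ except $\vr d$ may be decremented freely. All labels are Fibonacci-automatic.

For even $i$, Binet's formula gives
\[\sqrt5\,\mathrm f_i=\varphi^i-\varphi^{-i},\qquad
\mathrm f_{i+1}-\varphi\mathrm f_i=\varphi^{-i},\qquad
2\mathrm f_{i+1}-\mathrm f_i=\varphi^i+\varphi^{-i}.\]
In particular, $B<\varphi^m<B+1$. Running the first loop $B$ times with $i=m$ gives $D=BC$ and $E-\varphi D=B\varphi^{-m}<1$. So if $\mathcal M$ halts, a large $m$ gives a run from zero to zero.

Conversely, take any such run. The additional counters end at zero, so the first loop is run exactly $B$ times, say with indices $i_1,\ldots,i_B$, and
\[D=\sum_l\mathrm f_{i_l},\qquad \sum_l\varphi^{-i_l}=E-\varphi D\leq1.\]
We show that $D\geq BC$. This is clear if all $i_l$ equal~$m$. Otherwise put $a_l=\varphi^{i_l-m}$. We always have $a_l+a_l^{-1}\geq2$. If $i_l\neq m$ then $a_l+a_l^{-1}\geq\varphi^2+\varphi^{-2}=3$, because both indices are even. Since $\sum_la_l^{-1}\leq\varphi^m<B+1$, it follows that $\sum_la_l>B$. Therefore
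\[\sqrt5\,D=\varphi^m\sum_la_l-\sum_l\varphi^{-i_l}>\varphi^mB-1>\sqrt5\,BC-1.\]
As $D$ and $BC$ are integers, $D\geq BC$. By Lemma~\ref{l:triple}, $\mathcal M$ halts.
\end{proof}

In part (ii), the effects of the first loop accumulate in a direction of irrational slope, so (A4) fails. The linear form $E-\varphi D$ assigns arbitrarily small positive costs to the actions, and a bound on the total cost no longer bounds their number.

\section{Concluding Remarks}

Mayr's theorem holds for every monotone relation that is automatic in an integer base, and it fails for the Fibonacci base. Example~\ref{e:inv} leaves open whether non-reachability in an automatic net always has an \emph{automatic} inductive invariant as a certificate. We also do not know whether dilations can be combined with a stack or with branching. Finally, we have not optimised the bounds in fixed dimension. In particular, our results do not close the gap of one level that remains for ordinary nets of odd dimension~\cite{Beyond}.

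\end{document}
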